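\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{On a sign obstruction for Gabor frames generated by\\
eigenfunctions of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lemvig's obstructions to the Gabor frame property
for all windows in the Wiener space that are eigenfunctions of the Fourier
transform with eigenvalue $-1$ or $i$. These windows include the Hermite
functions of order $4m+2$ and $4m+3$. On the square lattices in question, a
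lower frame bound cannot exceed a certain double series, and the eigenvalue
equation turns this series into minus a square.
\end{abstract}

\section{Introduction}

The question of which time-frequency shifts of a single function give stable
expansions in $L^2(\R)$ has its roots in the work of von Neumann and Gabor on
the Gaussian. For $g\in L^2(\R)$ and $a,b>0$, the Gabor system $\G(g,a,b)$
consists of the functions $g_{k,m}(t)=\e^{2\pi ibmt}g(t-ak)$, $k,m\in\Z$. It
is a frame if, for some $A,B>0$,
\begin{equation}\label{eq:frame}
A\|f\|^2\le\sum_{k,m\in\Z}|\langle f,g_{k,m}\rangle|^2\le B\|f\|^2
\qquad\text{for all } f\in L^2(\R).
\end{equation}
The pairs $(a,b)$ for which this happens form the \emph{frame set} of $g$. We
call any $A>0$ satisfying the first inequality a lower frame bound, whether or
not the second one holds.

Let $h_n$ be the $n$th Hermite function. The frame set of the Gaussian $h_0$
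is the region $ab<1$ \cite{Ly,Se,SW}. The frame set of $h_n$ contains the
region $ab<1/(n+1)$ \cite{GL}, and for odd $n$ it misses the hyperbolas
$ab=p/(p+1)$, $p\in\N$ \cite{LN}. Gr\"ochenig \cite{Gr14} conjectured that
there are no other obstructions with $ab<1$. This was recently confirmed for
$n=1$ by Faulhuber and Petersen \cite{FP}, but it fails for every $n\ge2$
\cite{Le,HLV}. The first counterexamples are due to Lemvig
\cite[Theorems 7 and 8]{Le}. He found four points outside the frame set of
every window in the Wiener space with $\hat g=-g$, and two new such points for
$\hat g=ig$. His result is Theorem~\ref{thm:main} below.

The proof in \cite{Le} first establishes several families of zeros of Zak
transforms. Each family has its own computation, which combines Poisson
summation, a splitting into residue classes, and parity relations. The zeros
are then inserted into the Zibulski--Zeevi matrix \cite{ZZ}. Horst, Lemvig and
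Videb\ae k \cite{HLV} derive the same zeros from symmetries in the dilation
parameter of the Zak transform, and they report that for Hermite functions the
zeros go back to Boon, Zak and Zucker \cite{BZZ}. Faulhuber \cite{Fa25} gave a
short proof for the windows $h_{4m+2}$ at the single point $a=b=1/\sqrt2$, by
rotating the lattice with a fractional Fourier transform.

Our proof replaces the determination of zeros by one inequality. For example,
if $\hat g=ig$, a lower frame bound $A$ of $\G(g,\frac12,\frac12)$ would
satisfy
\[
A\le\sum_{k,m\in\Z}\overline{g(\tfrac k2)}\,\hat g(\tfrac m2)\,i^{km}
=-\Bigl|\sum_{k\in\Z}(-1)^k g(k+\tfrac12)\Bigr|^2 ,
\]
which is absurd. The other square lattices are treated in the same way, and the
two remaining points correspond to sublattices. The argument needs no series
identities for the window, no parity relations and no matrix criterion. The
zeros used in \cite{Le} come out at the end as a by-product.

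We share with \cite{Le} the use of Poisson summation and the points at which
the Zak transform is evaluated. The double series is a periodization of the
Rihaczek distribution of $g$, well known as the Kohn--Nirenberg symbol of the
frame operator (cf.\ \cite{BG}), and we claim no novelty for
Lemma~\ref{lem:bound}. Lattice sums of the Wigner distribution were used in a
related spirit by Faulhuber \cite{Fa18}, for odd windows with $ab=1/2$. The
contribution of this note is the factorization of the series, which makes its
sign visible.

\section{Preliminaries}

\subsection{Eigenfunctions of the Fourier transform}

We write $\hat f(\omega)=\int_\R f(t)\e^{-2\pi i\omega t}\,dt$ and
$H_j=\{g\in L^2(\R):\hat g=(-i)^jg\}$ for $j=0,1,2,3$. The Wiener space
$W(\R)$ is defined by the condition
$\sum_{k\in\Z}\|g\|_{L^\infty[k,k+1]}<\infty$. Up to normalization,
$h_n(t)=\e^{\pi t^2}\frac{d^n}{dt^n}\e^{-2\pi t^2}$, and
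$h_{4m+j}\in H_j\cap W(\R)$ for all $m\ge0$.

Every $g\in H_j\cap W(\R)$ satisfies $g,\hat g\in W(\R)$. Whenever
$g,\hat g\in W(\R)\subset L^1(\R)$, both functions have continuous
representatives, which we always use. Their samples along any arithmetic
progression are then absolutely summable, so all series of samples below
converge absolutely.

\subsection{The Zak transform}

Let $\lambda>0$ and $Q=[0,1)^2$. We need two textbook facts
\cite[Section 8.2]{Gr01}. First, the Zak transform
\begin{equation}\label{eq:zak}
Z_\lambda g(x,\gamma)
=\lambda^{1/2}\sum_{k\in\Z}g\bigl(\lambda(x+k)\bigr)\e^{-2\pi ik\gamma}
\end{equation}
maps $L^2(\R)$ unitarily onto $L^2(Q)$, and $|Z_\lambda g|$ is
$\Z^2$-periodic. Second, if $g,\hat g\in W(\R)$, then $Z_\lambda g$ is
continuous, and Poisson summation gives
\begin{equation}\label{eq:poisson}
Z_\lambda g(x,\gamma)
=\lambda^{-1/2}\sum_{m\in\Z}\hat g\Bigl(\frac{\gamma+m}{\lambda}\Bigr)
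\e^{2\pi ix(\gamma+m)}\qquad\text{for all } x,\gamma\in\R.
\end{equation}

\section{A double series and two trigonometric identities}

\begin{lemma}\label{lem:bound}
Let $g,\hat g\in W(\R)$, $s\in\N$, $\theta\in\R$, and
$X=(\theta+\Z)/\sqrt s$. Then
\[
R:=\sum_{t,\omega\in X}\overline{g(t)}\,\hat g(\omega)\,\e^{2\pi it\omega}
\]
is real, and every lower frame bound $A$ of $\G(g,1/\sqrt s,1/\sqrt s)$
satisfies $A\le R$.
\end{lemma}

\begin{proof}
Put $Z=Z_{\sqrt s}$ and
$M(x,\gamma)=\sum_{\ell=0}^{s-1}|Zg(x-\ell/s,\gamma)|^2$. By \eqref{eq:zak},
\[
Zg_{sn+\ell,m}(x,\gamma)=\e^{2\pi i(mx-n\gamma)}Zg(x-\ell/s,\gamma),
\]
so Parseval's identity on $Q$ gives
$\sum_{k,m}|\langle f,g_{k,m}\rangle|^2=\int_Q|Zf|^2M$. Since $Z$ is unitary,
a lower frame bound satisfies $A\le M$ almost everywhere on $Q$, and hence
everywhere by continuity and periodicity.

It remains to see that $R$ is a value of $M$. Multiplying the complex
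conjugate of \eqref{eq:zak} by \eqref{eq:poisson} and using
$\e^{2\pi ikm}=1$, we get
\[
|Zg(x,\gamma)|^2
=\sum_{t\in\sqrt s\,(x+\Z)}\ \sum_{\omega\in(\gamma+\Z)/\sqrt s}
\overline{g(t)}\,\hat g(\omega)\,\e^{2\pi it\omega}.
\]
Take $\gamma=\theta$ and $x=(\theta-\ell)/s$ for $\ell=0,\dots,s-1$. The $s$
ranges of $t$ partition $X$, so adding up gives $M(\theta/s,\theta)=R$.
\end{proof}

For small $s$ and suitable $\theta$, the real or the imaginary part of the
kernel $\e^{2\pi it\omega}$ on $X\times X$ factorizes.

\begin{lemma}\label{lem:trig}
\begin{enumerate}
\item[(i)] If $\alpha=\pi/(2s)$ with $s\in\{2,3\}$, then
\[
\cos\alpha\,\cos(km\alpha)=\cos(k\alpha)\cos(m\alpha)
\qquad\text{for all odd } k,m\in\Z.
\]
\item[(ii)] If $\alpha=2\pi/s$ with $s\in\{3,4\}$, then
\[
\sin\alpha\,\sin(km\alpha)=\sin(k\alpha)\sin(m\alpha)
\qquad\text{for all } k,m\in\Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
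Both identities are obvious for $k=\pm1$. In (i), both sides change sign under
$k\mapsto k+2s$, so we may assume $|k|\le s$. This leaves only $|k|=s=3$,
where $k\alpha=\pm\pi/2$ and both sides vanish. In (ii), both sides are
$s$-periodic in $k$, so we may assume $|k|\le s/2$. This leaves only
$k\alpha\in\{0,\pm\pi\}$, where both sides vanish.
\end{proof}

\section{The obstructions to the frame property}

\begin{theorem}[Lemvig \cite{Le}]\label{thm:main}
The system $\G(g,a,b)$ has no lower frame bound, and so is not a frame for
$L^2(\R)$, in the following cases:
\begin{enumerate}
\item[(i)] $g\in H_2\cap W(\R)$, and $(a,b)$ is one of
$\bigl(\frac1{\sqrt2},\frac1{\sqrt2}\bigr)$,
$\bigl(\frac1{\sqrt3},\frac1{\sqrt3}\bigr)$,
$\bigl(\frac2{\sqrt3},\frac1{\sqrt3}\bigr)$,
$\bigl(\frac1{\sqrt3},\frac2{\sqrt3}\bigr)$;
\item[(ii)] $g\in H_3\cap W(\R)$, and $(a,b)$ is
$\bigl(\frac1{\sqrt3},\frac1{\sqrt3}\bigr)$ or
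$\bigl(\frac12,\frac12\bigr)$.
\end{enumerate}
In particular, (i) applies to $h_{4m+2}$ and (ii) to $h_{4m+3}$ for every
$m\ge0$.
\end{theorem}

\begin{proof}
For $a=b=1/\sqrt s$ it suffices, by Lemma~\ref{lem:bound}, to find $\theta$
with $R\le0$. Since $R$ is real, we may compute it by taking real parts. In
doing so we use that $\sum_{k,m}\overline{c_k}c_mK_{k,m}$ is real whenever the
kernel $K$ is real and symmetric.

(i) Let $s\in\{2,3\}$, $\theta=\frac12$, $\alpha=\pi/(2s)$, and
$c_k=g\bigl(k/(2\sqrt s)\bigr)$ for odd $k$. As $\hat g=-g$, we have
$R=-\sum_{k,m\text{ odd}}\overline{c_k}c_m\e^{ikm\alpha}$. Taking real parts
and using Lemma~\ref{lem:trig}(i),
\[
R=-\sum_{k,m\text{ odd}}\overline{c_k}c_m\cos(km\alpha)
=-\frac1{\cos\alpha}\Bigl|\sum_{k\text{ odd}}c_k\cos(k\alpha)\Bigr|^2\le0 .
\]
This settles the first two points. The systems at the other two points are
subfamilies of $\G(g,1/\sqrt3,1/\sqrt3)$, so they have no lower frame bound
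either.

(ii) Let $s\in\{3,4\}$, $\theta=0$, $\alpha=2\pi/s$, and $c_k=g(k/\sqrt s)$
for $k\in\Z$. As $\hat g=ig$, we have
$R=i\sum_{k,m\in\Z}\overline{c_k}c_m\e^{ikm\alpha}$. Taking real parts and
using Lemma~\ref{lem:trig}(ii),
\[
R=-\sum_{k,m\in\Z}\overline{c_k}c_m\sin(km\alpha)
=-\frac1{\sin\alpha}\Bigl|\sum_{k\in\Z}c_k\sin(k\alpha)\Bigr|^2\le0 .
\qedhere
\]
\end{proof}

The series identities from which \cite{Le} deduces the theorem now follow
without further computation. The number $R=M(\theta/s,\theta)$ is a sum of
squared moduli of values of $Z_{\sqrt s}g$, so $R\le0$ forces each of these
values to vanish. Thus, for all $\ell\in\Z$,
\begin{align*}
\sum_{k\in\Z}(-1)^kg\bigl(\sqrt s\,(k+\tfrac{2\ell+1}{2s})\bigr)&=0
&&\text{if } g\in H_2\cap W(\R),\ s\in\{2,3\},\\
\sum_{k\in\Z}g\bigl(\sqrt s\,(k+\tfrac{\ell}{s})\bigr)&=0
&&\text{if } g\in H_3\cap W(\R),\ s\in\{3,4\}.
\end{align*}

The eigenvalue equation was used only at the points of $X$. Each obstruction
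therefore persists for every $g$ with $g,\hat g\in W(\R)$ that satisfies
$\hat g=-g$, respectively $\hat g=ig$, on the corresponding progression $X$.
Finally, the proof shows why the other two eigenspaces escape these
obstructions: for $g\in H_0$ in (i) and $g\in H_1$ in (ii), the same formulas
for $R$ hold with a plus sign.

\end{document}
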